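\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Factor representations of $U(\infty)$ and correlated Gaussian Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the joint fluctuations of the noncommuting height functions attached to overlapping unitary subgroups in growing finite factor representations of $U(\infty)$, for general and possibly unbounded Voiculescu parameters. The limit is a commutative Gaussian process made of Gaussian Free Fields whose mutual correlations are governed by a L\'evy measure. It is the process that Borodin and Bufetov obtained in the Plancherel case exactly when this measure is a point mass. The convergence holds for test functions of any positive Sobolev smoothness. For polynomial test functions we treat arbitrary characters of $U(N)$, and show that the usual central limit theorem for the whole group implies the noncommutative one for its subgroups.
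\end{abstract}

\section{Introduction}

A large representation of a unitary group carries many random signatures at once. The subgroup $U(I)$ acting on a set $I$ of coordinates splits the representation into isotypic components, and their relative dimensions form a probability measure. For nested sets the splittings are compatible, and one obtains a random stepped surface. For sets that merely overlap, the projections onto the components do not commute and there is no joint distribution. What survives is the trace, which assigns a number to every ordered product of observables.

Borodin and Bufetov \cite{BB} found the limits of these numbers for the one-sided Plancherel representations of $U(\infty)$. The limits are the moments of a family of correlated Gaussian Free Fields (GFFs), which also describes submatrices of Wigner matrices \cite{Bor}. They expected the same family to come from other factor representations. The commutative theory has since become very general \cite{BBO,BG1,BG2}, but to our knowledge the theorem for overlapping subgroups has remained confined to the Plancherel case.

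The goal of this work is to remove that restriction.

Our main result (Theorem \ref{main}) covers sequences of extreme characters of $U(\infty)$ whose normalized logarithmic derivatives converge off the real line. Up to translations and passage to subsequences, this includes every sequence for which the first observable of \cite{BB} has bounded variance. Each tower of subgroups produces a GFF, and the correlations between towers are given by an explicit formula involving a measure $\nu$ on the real line. The expectation of \cite{BB} is confirmed when $\nu$ is a point mass. For all other nonzero $\nu$, for example for two-sided Plancherel characters, the limit is a different process (Theorem \ref{compare}).

The proof has an algebraic and an analytic half. The algebraic half (Theorem \ref{poly}) is a genus expansion, and it works for any character of $U(N)$ whose signature obeys a law of large numbers and a central limit theorem. Irreducible characters are included. The analytic half rests on a concentration inequality for polynomial ensembles with an absolute constant (Theorem \ref{conc}). It lets us dispense with bounds on the parameters and replace polynomials by rough test functions. Both extensions appear to be new for general extreme characters even within one tower. The remaining limitations are stated at the end of Section \ref{sec:main}.

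The paper is organized as follows. Section \ref{sec:prelim} contains definitions and earlier results, and Section \ref{sec:statement} the statements. We compute the covariance in Section \ref{sec:cov} and prove asymptotic normality of polynomial observables in Section \ref{sec:normal}. Section \ref{sec:conc} is devoted to concentration, and Section \ref{sec:proof} completes the proof of the main result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Extreme characters of $U(\infty)$}

Irreducible representations $V_\lambda$ of $U(n)$ are labelled by signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$. We write $\chi^\lambda$ for the normalized character, and put $\ell_i(\lambda)=\lambda_i-i+\frac12$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. A \emph{character} of $U(n)$ is a sum $\sum_\lambda M(\lambda)\chi^\lambda$, where $M$ is a probability measure.

By the Edrei--Voiculescu theorem (see \cite[Section 1]{BBO}), the extreme characters of $U(\infty)$ are the products $\chi(U)=\prod_u\phi(u)$ over the eigenvalues of $U$, where
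\[
\phi(u)=e^{\gamma^+(u-1)+\gamma^-(u^{-1}-1)}\prod_{i\ge1}
\frac{1+\beta_i^+(u-1)}{1-\alpha_i^+(u-1)}\,\frac{1+\beta_i^-(u^{-1}-1)}{1-\alpha_i^-(u^{-1}-1)}.
\]
The parameters are nonnegative and summable, and $\beta_i^++\beta_j^-\le1$. Differentiation gives
\begin{equation}\label{levy}
\frac{u\phi'(u)}{\phi(u)}\bigg|_{u=1+1/\zeta}=m_\phi+\int_\R\frac{\nu_\phi(dt)}{\zeta-t},
\end{equation}
where $m_\phi=\phi'(1)$ and
\begin{multline*}
\nu_\phi=\gamma^+\delta_0+\gamma^-\delta_{-1}
+\sum_i\alpha_i^+(1+\alpha_i^+)\delta_{\alpha_i^+}
+\sum_i\alpha_i^-(1+\alpha_i^-)\delta_{-1-\alpha_i^-}\\
+\sum_i\beta_i^+(1-\beta_i^+)\delta_{-\beta_i^+}
+\sum_i\beta_i^-(1-\beta_i^-)\delta_{-1+\beta_i^-}.
\end{multline*}
Write $\phi(u)=\sum_{k\in\mathbb Z}\varphi(k)u^k$ on the unit circle. Then $\varphi$ is a probability distribution with mean $m_\phi$ and variance $\nu_\phi(\R)$. Weyl's character formula shows that $\chi\cdot\chi^\mu=\sum_\lambda\mathsf P_\phi(\mu,\lambda)\chi^\lambda$ on $U(n)$, with the Markov kernel
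\begin{equation}\label{kernel}
\mathsf P_\phi(\mu,\lambda)=\frac{\Delta(\ell(\lambda))}{\Delta(\ell(\mu))}
\det\bigl[\varphi(\ell_i(\lambda)-\ell_j(\mu))\bigr]_{i,j=1}^n .
\end{equation}
In particular, $\chi|_{U(n)}$ corresponds to the measure $\mathsf P_\phi(0,\cdot)$.

\subsection{States and height functions}

Let $\chi=\sum M(\lambda)\chi^\lambda$ be a character of $U(N)$. For a family $A=(A_\lambda)$ of operators on the spaces $V_\lambda$, set
\[
\langle A\rangle=\sum_\lambda M(\lambda)\frac{\tr A_\lambda}{\dim V_\lambda},\qquad \|A\|_p=\langle|A|^p\rangle^{1/p}.
\]
If $\chi$ is analytic and $A\in\mathcal U(\mathfrak{gl}(N))$ is viewed as a left-invariant differential operator, then $\langle A\rangle=(A\chi)(1)$, which is the state of \cite{BB}. For a character of $U(\infty)$ we take any sufficiently large $N$.

For $I\subset\{1,\dots,N\}$ and a function $F$ on signatures of length $|I|$, let $F(\lambda^I)$ be the operator that acts as the scalar $F(\lambda)$ on the $U(I)$-isotypic component of type $\lambda$. Its state and its norms are those of the random variable $F$ under the measure defined by $\chi|_{U(I)}$. Given a large parameter $L$, define the \emph{height function} and its fluctuations by
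\[
H_I(a)=\sqrt\pi\,\#\{i:\ell_i(\lambda^I)\ge La\},\qquad
\cH_I(h)=\int_\R h(a)\bigl(H_I(a)-\langle H_I(a)\rangle\bigr)da .
\]
Thus $\cH_I(f')$ is the centered version of $\sqrt\pi\sum_if(\ell_i/L)$.

A family of finite sets $I=I(L)$ is \emph{regular} if for all its members $I,J$ the limits
\[
\eta_I=\lim_{L\to\infty}|I|/L>0,\qquad c_{IJ}=\lim_{L\to\infty}|I\cap J|/L
\]
exist. We put $\theta_{IJ}=c_{IJ}/(\eta_I\eta_J)$. Note that $\theta_{IJ}\sqrt{\eta_I\eta_J}\le1$.

Self-adjoint operators $A_j$ depending on $L$ converge \emph{in the sense of states} to random variables $\xi_j$ if $\langle A_{j_1}\cdots A_{j_r}\rangle\to\E\,\xi_{j_1}\cdots\xi_{j_r}$ for all $j_1,\dots,j_r$. H\"older's inequality for traces, $|\langle A_1\cdots A_r\rangle|\le\prod\|A_j\|_r$, immediately gives the following fact.

\begin{lemma}\label{approx}
Suppose that for each $s$ the family $(A_j^{s})_j$ converges in the sense of states to a centered Gaussian family, and that $\lim_{s\to\infty}\limsup_{L\to\infty}\|A_j-A_j^s\|_p=0$ for all $j$ and $p<\infty$. Then the covariances of these Gaussian families converge as $s\to\infty$, and $(A_j)_j$ converges to the centered Gaussian family with the limiting covariance.
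\end{lemma}

\subsection{Shifted power sums}

The central elements $p_{k,I}=\sum_i\bigl(\ell_i(\lambda^I)^k-(\frac12-i)^k\bigr)$ of $\mathcal U(\mathfrak{gl}(I))$ satisfy
\[
\cH_I(a^{k-1})=\frac{\sqrt\pi}{kL^k}\bigl(p_{k,I}-\langle p_{k,I}\rangle\bigr).
\]
We use two facts about a second system of central elements $p^\#_{k,I}$; both are recalled in \cite[Sections 2.7, 3.1]{BB}. First, by \cite{KO} they act on functions by
\begin{equation}\label{sharp}
(p^\#_{k,I}f)(g)=\sum_{i_1,\dots,i_k\in I}
\frac{\partial^k f(g(1+Y))}{\partial Y_{i_1i_2}\partial Y_{i_2i_3}\cdots\partial Y_{i_ki_1}}\bigg|_{Y=0}.
\end{equation}
Second, give $p^\#_j$ the weight $j+1$. Then by \cite[Proposition 3.7]{IO}
\begin{equation}\label{change}
p_{k,I}=\frac1{k+1}[t^{k+1}]\Bigl(1+\sum_{j\ge1}p^\#_{j,I}t^{j+1}\Bigr)^{k+1}+\cdots,
\end{equation}
where the dots stand for a polynomial in the $p^\#_{j,I}$ of weight at most $k$, with coefficients independent of $I$.

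\subsection{Known results}\label{sec:known}

For $\phi(u)=e^{\gamma L(u-1)}$, GFF fluctuations in one tower were found in \cite{BF}, and the joint limit of the $p_{k,I}$ for a regular family in \cite{BB}. Time-dependent versions of the Plancherel setting are studied in \cite{Kuan,Zhou}, and overlapping Wishart matrices in \cite{DP}. For general extreme characters with bounded parameters, the limit shape was obtained in \cite{BBO}. The GFF in one tower, with polynomial test functions, was obtained in \cite{BG1}. A noncommutative law of large numbers for tensor products is proved in \cite{CNS}.

We will use one theorem of Bufetov and Gorin \cite[Section 2.1]{BG2}. Let $\chi_L$ be characters of $U(L)$ whose measures have a finite exponential moment. Say that they \emph{satisfy the CLT} if, for $I=\{1,\dots,L\}$, the means of $L^{-k-1}p_{k,I}$ converge, the covariances of $L^{-k}p_{k,I}$ converge, and the higher joint cumulants of $L^{-k}p_{k,I}$ tend to zero. This holds if and only if the partial derivatives at the identity of $\log\chi_L$, as a function of the eigenvalues, behave as follows. Those involving one variable converge after division by $L$, those involving two variables converge, and all others tend to zero.

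\section{Statement of the main result}\label{sec:statement}

\subsection{Polynomial observables}

Let $\chi_L$ be a character of $U(N)$, $N=N(L)\to\infty$, that is analytic near the identity. Expand it over partitions $\mu$:
\begin{equation}\label{expand}
\log\chi_L(1+Y)=\sum_\mu a_\mu(L)\prod_i\tr Y^{\mu_i}.
\end{equation}
In each fixed degree the coefficients are unique for large $L$. Assume that
\begin{equation}\label{condA}
\frac{n\,a_{(n)}(L)}L\to\kappa_n,\qquad a_{(j,k)}(L)\to d_{jk},\qquad a_\mu(L)\to0\ \text{ if $\mu$ has at least three parts}.
\end{equation}
Introduce the formal series
\begin{gather*}
R(z)=(1+z)\sum_{n\ge1}\kappa_nz^{n-1},\qquad Q(z,w)=zw\,\frac{R(z)-R(w)}{z-w},\\
D(z,w)=\sum_{j\ge k\ge1}d_{jk}(z^jw^k+z^kw^j),
\end{gather*}
and let $z_\eta(x)=\eta/x+\cdots$ be the series in $1/x$ that solves $x=\eta/z+R(z)$.

\begin{theorem}\label{poly}
Under \eqref{condA}, for any regular family of subsets of $\{1,\dots,N\}$, the elements $L^{-k}(p_{k,I}-\langle p_{k,I}\rangle)$ converge in the sense of states to a centered Gaussian family $\xi_{k,I}$. Its covariance is given by
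\begin{equation}\label{covpoly}
\sum_{k,l\ge1}\frac{\E\,\xi_{k,I}\xi_{l,J}}{kl}\,x^{-k}x'^{-l}=D(z,w)-\log\bigl(1-\theta_{IJ}Q(z,w)\bigr),
\end{equation}
where $z=z_{\eta_I}(x)$ and $w=z_{\eta_J}(x')$.
\end{theorem}

\begin{corollary}
If characters of $U(L)$ satisfy the CLT, then the conclusion of Theorem \ref{poly} holds for all regular families. In particular, it holds for irreducible characters such that $L^{-k-1}p_k(\lambda)$ converges for every $k$.
\end{corollary}

\begin{proof}
The derivatives in Section \ref{sec:known} are multiples of the coefficients of \eqref{expand} in the basis of monomial symmetric functions $m_\mu$. Each $m_\mu$ is a multiple of $\prod_i\tr Y^{\mu_i}$ plus products of fewer traces. Hence the condition of Bufetov and Gorin implies \eqref{condA}. A deterministic signature has zero cumulants of order two and higher.
\end{proof}

\subsection{The limiting fields}

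Let $\HH$ be the upper half-plane. Take $b\in\R$ and a measure $\nu\ge0$ with $\int(1+t^2)^{-1}\nu(dt)<\infty$, and set
\begin{gather}
\cR(\zeta)=b+\int\Bigl(\frac1{\zeta-t}+\frac t{1+t^2}\Bigr)\nu(dt),\qquad X_\eta(\zeta)=\eta\zeta+\cR(\zeta),\label{nevan}\\
K(\zeta,\zeta')=\int\frac{\nu(dt)}{(\zeta-t)(\zeta'-t)},\qquad \hat\eta(\zeta)=\int\frac{\nu(dt)}{|\zeta-t|^2}.\notag
\end{gather}
By Lemma \ref{homeo} below, $X_\eta$ is a homeomorphism of $\Omega_\eta=\{\zeta\in\overline\HH:\hat\eta(\zeta)\le\eta\}$ onto $\overline\HH=\HH\cup\R$. Denote its inverse by $\zeta_\eta$. For $x,x'\in\overline\HH$ define
\begin{equation}\label{C}
C_{IJ}(x,x')=\frac1{2\pi}\log\left|\frac{1-\theta_{IJ}K(\zeta,\zeta')}{1-\theta_{IJ}K(\zeta,\bar\zeta')}\right|,\qquad
\zeta=\zeta_{\eta_I}(x),\quad\zeta'=\zeta_{\eta_J}(x').
\end{equation}
For real arguments this is defined almost everywhere, and it vanishes if $\zeta$ or $\zeta'$ is real.

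If $\nu\ne0$, the map $(a,\eta)\mapsto\zeta_\eta(a)$ is a homeomorphism from the \emph{liquid region} $\{(a,\eta)\in\R\times\R_{>0}:\Im\zeta_\eta(a)>0\}$ onto $\HH$. For $I\subset J$ and real $a,a'$ we will see that
\begin{equation}\label{gff}
C_{IJ}(a,a')=-\frac1{2\pi}\log\left|\frac{\zeta-\zeta'}{\zeta-\bar\zeta'}\right|.
\end{equation}
So \eqref{C} describes, in each tower, the pullback of the GFF on $\HH$ with zero boundary conditions.

Let $P_y(a)=\frac{y}{\pi(a^2+y^2)}$ and $\dot P_y=\partial_yP_y$. A real function $h\in L^1(\R)$ with compact support is \emph{admissible} if $\int_0^1\|h*\dot P_y\|_{L^1}dy<\infty$; this is the Besov condition $h\in B^0_{1,1}$. Since $\int\dot P_y=0$ and $|\dot P_y(s)|\le(s^2+y^2)^{-1}/\pi$, we have
\begin{equation}\label{dini}
\int_0^1\|h*\dot P_y\|_{L^1}dy\le\int_\R\|h(\cdot+s)-h\|_{L^1}\min(|s|^{-1},s^{-2})\,ds .
\end{equation}
Hence compactly supported functions in the Sobolev space $W^{\varepsilon,1}$ are admissible for every $\varepsilon>0$. This covers H\"older functions and indicators of intervals. We write $h_\delta=h*(2P_\delta-P_{2\delta})$.

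\subsection{Main result}\label{sec:main}

Let $\phi_L$ be a sequence of Voiculescu functions, and let $\cR_L(\zeta)$ be $L^{-1}$ times the function \eqref{levy} for $\phi_L$. Our assumption is
\begin{equation}\label{condH}
\cR_L(\zeta)\to\cR(\zeta)\ \text{ for all }\zeta\in\HH,\qquad \cR(iy)=o(y)\ \text{ as }y\to+\infty .
\end{equation}
By the continuity theorem for Nevanlinna representations, $\cR$ then has the form \eqref{nevan}, and
\begin{equation}\label{weak}
\frac{\nu_{\phi_L}(dt)}{L(1+t^2)}\to\frac{\nu(dt)}{1+t^2}\quad\text{weakly, as finite measures on }\R.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{condH}. For any regular family, the elements $\cH_I(h)$ with admissible $h$ converge in the sense of states to a centered Gaussian family $\mathfrak G_I(h)$ with
\begin{equation}\label{covmain}
\E\,\mathfrak G_I(h)\mathfrak G_J(\tilde h)=\iint h(a)\tilde h(a')\,C_{IJ}(a,a')\,da\,da' .
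\end{equation}
The integral converges absolutely for bounded $h,\tilde h$. In general it is understood as the limit of the integrals for $h_\delta,\tilde h_\delta$ as $\delta\to0$. If the parameters $\alpha_i^\pm$ are bounded uniformly in $L$, then polynomials $h$ may be included as well.
\end{theorem}

The main theorem of \cite{BB} is the case of polynomial $h$ and $\cR(\zeta)=\gamma+\gamma/\zeta$. The hypothesis of \cite{BBO}, uniform convergence of $L^{-1}\log\phi_L$ near $u=1$, implies \eqref{condH} by Vitali's theorem.

More generally, the variance of $p_{1,I}$ equals $|I|\,\nu_{\phi_L}(\R)$. So a theorem in the form of \cite{BB} can hold only if $\nu_{\phi_L}(\R)=O(L)$. We can always arrange $m_{\phi_L}=O(L)$ by multiplying the character by a power of the determinant, which translates the height functions. Under these two bounds, Montel's theorem shows that every subsequence has a further subsequence satisfying \eqref{condH}. The theorem also allows infinite measures $\nu$.

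\begin{corollary}\label{sobolev}
Assume \eqref{condH} with $\nu\neq0$, and take $I=\{1,\dots,[\eta L]\}$. For every $\varepsilon>0$, the random function $(a,\eta)\mapsto H_I(a)-\E H_I(a)$ converges in law in $H^{-\varepsilon}_{\mathrm{loc}}(\R\times\R_{>0})$ to the pullback of the GFF under $\zeta_\eta(a)$, extended by zero outside the liquid region.
\end{corollary}

To compare different limits we use an invariant that does not depend on coordinates. The \emph{canonical correlations} $s_1\ge s_2\ge\cdots$ of $I$ and $J$ are the singular values of the orthogonal projection between the closed spans of $\{\mathfrak G_I(h)\}$ and $\{\mathfrak G_J(h)\}$, $h\in C_0^\infty(\R)$.

\begin{theorem}\label{compare}
{\rm(a)} If $\nu=\gamma\delta_t$ with $\gamma>0$, then in the coordinate $z=1/(t-\zeta)$ we have $\eta=\gamma|z|^2$ in the liquid region, and
\[
C_{IJ}=\frac1{2\pi}\log\left|\frac{c_{IJ}/\gamma-zz'}{c_{IJ}/\gamma-z\bar z'}\right| .
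\]
This is the process of \cite{BB,Bor}. It satisfies $s_2=s_1^2$ for all $I,J$.

{\rm(b)} If the support of $\nu$ has at least two points, then $s_2>s_1^2$ whenever $\eta_I=\eta_J$ and $c_{IJ}>0$ is small enough. Hence no invertible linear change of the observables of each subgroup turns the limit into the process in {\rm(a)}.
\end{theorem}

For example, (a) applies to $[\kappa L]$ equal parameters $\alpha_i^+$, or to $[\kappa L]$ equal parameters $\beta_i^+\in(0,1)$. Part (b) applies when both $\gamma^+$ and $\gamma^-$ grow linearly in $L$.

The exponent $\varepsilon$ cannot be set to zero in these results. The GFF is not a function, and an integrable $h$ that behaves like $|a-a_0|^{-1}\bigl|\log|a-a_0|\bigr|^{-3/2}$ at a liquid point makes \eqref{covmain} infinite. However, we do not reach all test functions of finite logarithmic energy. Nor do we treat limits with $\cR(iy)\ne o(y)$, in which a number of order $L$ of the $\alpha$-parameters tend to infinity.

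\section{Computation of covariance}\label{sec:cov}

\subsection{Sums over planar maps}

A pair of permutations $(\tau,\sigma)$ of a finite set $E$ is a bipartite \emph{map} on an oriented surface. Its edges are the elements of $E$. Its white vertices, black vertices and faces are the cycles of $\tau$, $\sigma$ and $\sigma\tau^{-1}$, respectively. In our sums $\tau$ is fixed, its cycles are labelled by sets of the regular family, and $\sigma$ varies.

For maps with white vertices $I$ and $J$, let the weight be the product of the following factors.
\begin{itemize}
\item A face gives $\eta_I$, $\eta_J$ or $c_{IJ}$, according to whether it touches only $I$, only $J$, or both.
\item A black vertex of degree $n$ joined to only one white vertex gives $\kappa_n$.
\item A black vertex with $j$ consecutive edges to $I$, followed by $j'$ consecutive edges to $J$, gives $\kappa_{j+j'}+\kappa_{j+j'-1}$.
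\end{itemize}
No other black vertices occur in a planar map. Indeed, if a black vertex had edges going to $I,J,I,J$ in this cyclic order, the two edges to $I$ would form a closed curve separating the two edges to $J$.

The next proposition is proved in Section \ref{sec:normal}.

\begin{proposition}\label{maps}
Assume \eqref{condA}. Then $L^{-k-1}\langle p^\#_{k,I}\rangle$ converges to the total weight $m_{k,I}$ of planar maps with one white vertex $I$ of degree $k$. The elements $L^{-k}(p^\#_{k,I}-\langle p^\#_{k,I}\rangle)$ converge in the sense of states to a centered Gaussian family $\xi^\#_{k,I}$. The covariance $\E\,\xi^\#_{k,I}\xi^\#_{l,J}$ is the total weight of the following maps with white vertices $I,J$ of degrees $k,l$:
\begin{enumerate}
\item[\rm(i)] connected planar maps;
\item[\rm(ii)] maps with two planar components and one marked black vertex in each. If the marked vertices have degrees $j,j'$, their factor $\kappa_j\kappa_{j'}$ is replaced by $jj'\,[z^jw^{j'}]D$.
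\end{enumerate}
\end{proposition}

The maps in (i) are the annular noncrossing permutations of \cite{MN}, and the two types of terms are familiar from second order freeness \cite{CMSS}. The features specific to our problem are the weight $c_{IJ}$ and the summand $\kappa_{j+j'-1}$, which comes from the group multiplication.

\begin{proof}[Proof of Theorem \ref{poly}]
Let $M(t)=1+\eta_I^{-1}\sum_{k\ge1}m_{k,I}t^k$. This series counts the ways to fill one corner of the white vertex $I$ with black vertices joined only to $I$. Each edge has weight $t$, and the surrounding face is not counted. If the first black vertex has degree $n$, it creates $n-1$ faces and leaves $n$ corners to be filled. So $M=1+\sum_n\kappa_nt^n\eta_I^{n-1}M^n$. In terms of $z=\eta_ItM(t)$ this reads $1/t=\eta_I/z+\sum_n\kappa_nz^{n-1}$. Consequently
\begin{equation}\label{xt}
x(t):=\frac1t+\sum_{k\ge1}m_{k,I}t^k=\frac1t+\eta_I(M-1)=\frac{\eta_I}z+R(z).
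\end{equation}
Define $w$ from $J$ and a variable $s$ in the same way.

Consider a map of type (i) with $n\ge1$ black vertices joined to both $I$ and $J$, and delete the other black vertices. Two edges from $I$ to the same black vertex form a closed curve, and all the other remaining black vertices lie on the same side of it as $J$. Thus what remains is a cyclic sequence of $n$ beads, each bead being a black vertex with its two bundles of parallel edges. Consecutive beads are separated by a face touching both $I$ and $J$. The deleted vertices are restored by filling the corners at $I$ and $J$ independently.

Take a bead with $j$ and $j'$ edges, together with its $j+j'-2$ inner faces, one separating face, and the fillings of its $j+j'$ corners. Its generating function is $\theta_{IJ}(\kappa_{j+j'}+\kappa_{j+j'-1})z^jw^{j'}$. The sum of these over $j,j'\ge1$ is $\theta_{IJ}Q(z,w)$.

A map with a distinguished bead is a linear sequence of beads together with one of the $kl$ ways to place the labels around $I$ and $J$. Hence the maps of type (i), counted with the factor $t^ks^l/(kl)$, contribute $\sum_n(\theta_{IJ}Q)^n/n$. Likewise, a component with a marked vertex of degree $j$ contributes $z^j/j$, so the maps of type (ii) contribute $D(z,w)$. Altogether
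\begin{equation}\label{covsharp}
\sum_{k,l\ge1}\frac{\E\,\xi^\#_{k,I}\xi^\#_{l,J}}{kl}\,t^ks^l=D(z,w)-\log(1-\theta_{IJ}Q(z,w)).
\end{equation}

Now substitute $p^\#_{j,I}=L^{j+1}(m_{j,I}+o(1)+L^{-1}A_j)$ into \eqref{change}, where the $o(1)$ is a scalar and $A_j\to\xi^\#_{j,I}$. After division by $L^k$ and centering, the terms nonlinear in the $A_j$ and the terms of lower weight are $O(1/L)$ in every norm $\|\cdot\|_p$. Therefore the limit is Gaussian, with
\[
\xi_{k,I}=[t^{-1}]\;x(t)^k\sum_j\xi^\#_{j,I}t^{j-1}.
\]
By invariance of residues under a change of variable, this says that $\sum_k\xi_{k,I}x(t)^{-k}/k=\sum_j\xi^\#_{j,I}t^j/j$. Now \eqref{covpoly} follows from \eqref{xt} and \eqref{covsharp}.
\end{proof}

\subsection{Properties of the limiting kernel}

For finite $\nu$ the following lemma is due to Biane \cite{Bia}.

\begin{lemma}\label{homeo}
The map $X_\eta:\Omega_\eta\to\overline\HH$ is a homeomorphism, and its inverse is holomorphic in $\HH$.
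\end{lemma}

\begin{proof}
The set $\Omega_\eta$ is closed by Fatou's lemma. We have $|K(\zeta,\zeta')|^2\le\hat\eta(\zeta)\hat\eta(\zeta')$ and
\begin{equation}\label{diff}
X_\eta(\zeta)-X_\eta(\zeta')=(\zeta-\zeta')(\eta-K(\zeta,\zeta')),\qquad \Im X_\eta(\zeta)=(\eta-\hat\eta(\zeta))\Im\zeta .
\end{equation}
So $X_\eta$ is Lipschitz on $\Omega_\eta$ and takes values in $\overline\HH$. If $K(\zeta,\zeta')=\eta$, equality in the Cauchy--Schwarz inequality forces $\zeta=\bar\zeta'$, and hence $\zeta=\zeta'$. Thus $X_\eta$ is injective.

Fix $\zeta'\in\HH$ with $\hat\eta(\zeta')\le\eta/4$. Then $|X_\eta(\zeta)-X_\eta(\zeta')|\ge\frac\eta2|\zeta-\zeta'|$, so $X_\eta$ is proper and its image is closed. By \eqref{diff}, points mapped into $\HH$ are interior points of $\Omega_\eta$. So the image meets $\HH$ in a nonempty open set, and therefore it is all of $\overline\HH$.
\end{proof}

If $\nu\neq0$, then by \eqref{diff} the continuous injection $\zeta\mapsto(X_{\hat\eta(\zeta)}(\zeta),\hat\eta(\zeta))$ maps $\HH$ onto the liquid region. It is a homeomorphism by invariance of domain. If $I\subset J$, then $\theta_{IJ}=1/\eta_J$ and $X_{\eta_J}(\zeta')=X_{\eta_J}(\bar\zeta')=a'$. The first identity in \eqref{diff}, applied to $\zeta'$ and to $\bar\zeta'$, then gives \eqref{gff}.

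For $x=a_0+iy\in\HH$, write $P^x(a)=P_y(a-a_0)$.

\begin{lemma}\label{poisson}
For $x,x'\in\HH$,
\[
C_{IJ}(x,x')=\iint P^x(a)P^{x'}(a')C_{IJ}(a,a')\,da\,da',
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto(\zeta-\cdot)^{-1}\in L^2(\nu)$ is bounded on $\Omega_\eta$ and continuous for $\nu$-almost everywhere convergence. Hence it is weakly continuous. For $0<s<1$, consider the function
\[
-\log|1-s\theta_{IJ}K(\zeta_{\eta_I}(x),\zeta_{\eta_J}(x'))|.
\]
It is bounded, and in each variable it is harmonic in $\HH$ and continuous in $\overline\HH$. So it equals its double Poisson integral.

Let $s\uparrow1$. The integrand is at least $-\log2$, and the value at $(x,x')\in\HH^2$ stays bounded. By Fatou's lemma the limiting integrand is integrable. Dominated convergence applies because $|1-sv|\ge|1-v|/2$ for $|v|\le1$. The same argument works with $\zeta_{\eta_J}(x')$ conjugated.
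\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
In case (a) we have $K=\gamma zz'$ and $\hat\eta=\gamma|z|^2$, which gives the stated formula. With $\rho=c_{IJ}/\sqrt{\eta_I\eta_J}$, it equals
\[
\frac1\pi\sum_{n\ge1}\frac{\rho^n}n\sin(n\arg z)\sin(n\arg z').
\]
So $s_n=\rho^n$.

For (b), let $\eta_I=\eta_J=\eta$ and $\rho=c_{IJ}/\eta<1$. Put $e_a(t)=\eta^{-1/2}(\zeta_\eta(a)-t)^{-1}$. Expanding the logarithm in \eqref{C} gives
\[
C_{IJ}(a,a')=\frac1\pi\sum_{n\ge1}\frac{\rho^n}n\bigl(\Im e_a^{\otimes n},\Im e_{a'}^{\otimes n}\bigr)_{L^2(\nu^{\otimes n})}.
\]
So the cross-covariance form on $C_0^\infty(\R)$ is $\sum\rho^nB_n$, with nonnegative forms $B_n$ independent of $\rho$. Letting $\rho\uparrow1$ as in Lemma \ref{poisson}, we see that the covariance form of each of $\mathfrak G_I$, $\mathfrak G_J$ is $B=\sum B_n$. Hence $s_1\le\rho$.

We claim that $B_1$ has rank at least two. The function $\hat\eta$ is unbounded on $\HH$ and tends to $0$ at $i\infty$. So the level set $\{\hat\eta=\eta\}\cap\HH$ contains two distinct points $\zeta,\zeta'$. Suppose the corresponding vectors $\Im e_a$, $\Im e_{a'}$ were proportional. They are multiples of $|\zeta-t|^{-2}$ and $|\zeta'-t|^{-2}$, and both of these functions have $\nu$-integral $\eta$. Then $|\zeta-t|=|\zeta'-t|$ at two real points $t$, so $\zeta=\zeta'$, a contradiction. Test functions concentrated near $a$ and $a'$ prove the claim.

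Thus $B_1\ge\varepsilon B$ for some $\varepsilon>0$ on a two-dimensional space on which $B$ is positive definite. By the minimax principle $s_2\ge\varepsilon\rho$. This exceeds $s_1^2$ when $0<\rho<\varepsilon$.
\end{proof}

\section{Proof of asymptotic normality}\label{sec:normal}

Here we prove Proposition \ref{maps}. Let $E=E_1\sqcup\dots\sqcup E_r$ with $|E_j|=k_j$, and let $\tau$ be a permutation with cycles $E_j$. Iterating \eqref{sharp} gives
\[
\langle p^\#_{k_1,I_1}\cdots p^\#_{k_r,I_r}\rangle=\sum_i\ \prod_{e\in E}\partial_e\ \chi_L\bigl((1+Y_1)\cdots(1+Y_r)\bigr)\Big|_{Y=0}.
\]
The sum is over functions $i$ on $E$ with $i(E_j)\subset I_j$, and $\partial_e=\partial/\partial(Y_j)_{i(e),i(\tau e)}$ for $e\in E_j$.

Write $\chi_L=\exp\log\chi_L$. The derivative becomes a sum over set partitions $\mathcal P$ of $E$ of the products $\prod_{B\in\mathcal P}\partial_B\log\chi_L$, where $\partial_B=\prod_{e\in B}\partial_e$. When $Y=(1+Y_1)\cdots(1+Y_r)-1$ is substituted into \eqref{expand}, each trace becomes a sum of traces of words in the $Y_j$. Hence
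\[
\partial_B\log\chi_L\big|_{Y=0}=\sum_{\sigma\in S(B)}a(\sigma)\prod_{e\in B}\mathbf 1[i(\tau e)=i(\sigma e)].
\]
Here $a(\sigma)$ is a finite linear combination, with coefficients independent of $L$, of those $a_\mu(L)$ for which $\mu$ has as many parts as $\sigma$ has cycles. By \eqref{condA}, $a(\sigma)$ is $O(L)$ for one cycle, $O(1)$ for two cycles, and $o(1)$ for three or more.

The permutations of the blocks combine into one permutation $\sigma$ of $E$. The indicators say that $i$ is constant on each face of the map $(\tau,\sigma)$. So the sum over $i$ gives, for every face, the cardinality of the intersection of the sets $I_j$ that it touches. This factor is $O(L)$.

Define cumulants by the usual moment--cumulant formula, keeping the original order of the factors inside each moment. The terms above factor over the groups of sets $E_j$ that are connected by the blocks of $\mathcal P$. Therefore the cumulant of $p^\#_{k_1,I_1},\dots,p^\#_{k_r,I_r}$ is the sum over those $(\mathcal P,\sigma)$ for which $\mathcal P$ connects all the $E_j$.

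Call a black vertex \emph{marked} if its block contains another black vertex. Each unmarked black vertex contributes $O(L)$, and the marked ones contribute $O(1)$ in total. Let a connected component $\Gamma$ of the map have genus $g_\Gamma$, with $r_\Gamma\ge1$ white vertices and $n_\Gamma$ marked black vertices. By Euler's formula, a term divided by $L^{|E|}$ is $O(L^d)$, where
\[
d=\sum_\Gamma(2-2g_\Gamma-r_\Gamma-n_\Gamma).
\]

If the map is connected, then $d\le2-r$, with equality exactly when it is planar and has no marked vertices. If it is disconnected, then $n_\Gamma\ge1$ for each $\Gamma$, because $\mathcal P$ connects the components. Then $d\le0$, with equality only if each component is planar and has exactly one white vertex and one marked vertex. In that case the $r$ marked vertices must form a single block, whose coefficient is $o(1)$ for $r\ge3$.

So all normalized cumulants of order $r\ge3$ tend to zero. For $r=1,2$ the leading terms are the maps listed in the proposition.

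It remains to identify their weights. The single-trace part of \eqref{expand} is $L\sum_n(\kappa_n+o(1))\tr Y^n/n$, and for $r=2$ we substitute $Y=Y_1+Y_2+Y_1Y_2$. Differentiating $\tr Y_1^n/n$ produces each cyclic permutation once, which gives the weight $\kappa_n$.

The cyclic word $Y_1^jY_2^{j'}$ occurs $j+j'$ times in $\tr Y^{j+j'}$. It also occurs $j+j'-1$ times in $\tr Y^{j+j'-1}$, as the rotations of $Y_1^{j-1}(Y_1Y_2)Y_2^{j'-1}$. It occurs in no other power. This gives the weight $\kappa_{j+j'}+\kappa_{j+j'-1}$.

Finally, the coefficient of $\tr Y_1^j\tr Y_2^{j'}$ tends to $[z^jw^{j'}]D$, and differentiation multiplies it by $jj'$. The limiting covariance is symmetric in the two factors by \eqref{covsharp}, so the limiting moments are given by Wick's formula. \qed

\section{Concentration for polynomial ensembles}\label{sec:conc}

A \emph{polynomial ensemble} is a probability measure on configurations $x_1>\dots>x_n$ with density $\Delta(x)\det[\varphi_j(x_i)]_{i,j=1}^n$ with respect to a product of $n$ copies of a measure on $\R$. The functions $\varphi_j$ are assumed integrable against polynomials. By \eqref{kernel}, the points $\ell_i(\lambda^I)/L$ form a polynomial ensemble for every extreme character. Put
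\[
\Pi(z)=\prod_i(z-x_i),\qquad S(z)=\sum_i\frac1{z-x_i}.
\]
For a complex random variable $Z$ we write $\Var Z=\E|Z-\E Z|^2$.

\begin{theorem}\label{conc}
For every polynomial ensemble and every $z$ with $y=\Im z>0$,
\[
\Var S(z)=\frac1{4y^2}\Var\frac{\Pi(z)}{\Pi(\bar z)}\le\frac1{4y^2}.
\]
If $Z$ is the real or imaginary part of $S(z)-\E S(z)$, then $\E e^{tZ}\le e^{t^2/(8y^2)}$ for all $t\in\R$.
\end{theorem}

\begin{proof}
Let $A(z,w)=\frac{\Pi(z)}{(z-w)\Pi(w)}$. We start from the Giambelli identity
\begin{equation}\label{giambelli}
\E\det[A(z_k,w_l)]_{k,l=1}^d=\det[\E A(z_k,w_l)]_{k,l=1}^d ,
\end{equation}
which is due to \cite{BOS} for orthogonal polynomial ensembles and to \cite{ASW} for polynomial ensembles. Here is a short proof.

The function $A(\cdot,w)$ is the error of Lagrange interpolation of $(\cdot-w)^{-1}$ at the points $x_i$. Taking a Schur complement, we get
\[
\det[x_i^{j-1}]\,\det[A(z_k,w_l)]=\det\begin{pmatrix}[x_i^{j-1}]&[(x_i-w_l)^{-1}]\\ [z_k^{j-1}]&[(z_k-w_l)^{-1}]\end{pmatrix}.
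\]
Integration against $\det[\varphi_j(x_i)]$ replaces the first $n$ rows by their integrals against $\varphi_1,\dots,\varphi_n$. The upper left block then has determinant $\pm1$, the total mass. A second Schur complement shows that the left side of \eqref{giambelli} is $\det[B(z_k,w_l)]$, for a function $B$ that does not depend on $d$. The case $d=1$ gives $B=\E A$.

Now take $d=2$, $(z_1,z_2)=(z,\bar z)$ and $(w_1,w_2)=(w,\bar w)$. Then \eqref{giambelli} says that
\[
\Var A(z,w)=\Var A(z,\bar w).
\]
As $w\to z$, we have $A(z,w)-(z-w)^{-1}\to S(z)$ and $A(z,\bar w)\to\Pi(z)/(2iy\,\Pi(\bar z))$, both boundedly. Since $|\Pi(z)/\Pi(\bar z)|=1$, the first claim follows.

Tilting the measure by $e^{tZ}$ multiplies each $\varphi_j$ by the same bounded function, so it produces another polynomial ensemble. Hence the second derivative of $\log\E e^{tZ}$ is at most $1/(4y^2)$ for all $t$.
\end{proof}

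For $x\in\HH$, set $\Theta_I(x)=\cH_I(P^x)$. This is the centered version of $\pi^{-1/2}\sum_i\arg(x-\ell_i/L)$. Its partial derivatives in $\Re x$ and $\Im x$ are the imaginary and real parts of $\pi^{-1/2}(S(x)-\E S(x))$. So for every extreme character and all $I$ and $L$,
\begin{equation}\label{grad}
\|\nabla\Theta_I(x)\|_p\le C_p/\Im x ,
\end{equation}
where $C_p$ depends only on $p$.

\begin{lemma}\label{rough}
For every extreme character, all $I$, $L$, $h\in L^1(\R)$ and $\delta>0$,
\[
\|\cH_I(h)-\cH_I(h_\delta)\|_p\le C_p\int_0^\delta\|h*\dot P_y\|_{L^1}dy .
\]
Moreover, $\|\cH_I(g')\|_p\le C_p(\|g\|_{L^1}+\|g'\|_{L^1}+\|g''\|_{L^1})$ for compactly supported $g\in C^2$.
\end{lemma}

\begin{proof}
Let $F(y)=\cH_I(h*P_y)$. Since $H_I$ is bounded, $F$ is smooth for $y>0$ and continuous at $0$. We have
\[
F(0)-2F(\delta)+F(2\delta)=\int_0^{2\delta}\min(y,2\delta-y)F''(y)\,dy .
\]
The semigroup property gives $\partial_y^2P_y=\dot P_{y/2}*\dot P_{y/2}$. With \eqref{grad} this yields $\|F''(y)\|_p\le C_py^{-1}\|h*\dot P_{y/2}\|_{L^1}$, which proves the first bound. Next,
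\begin{equation}\label{smooth}
\cH_I(h_\delta)=\int h(a)\bigl(2\Theta_I(a+i\delta)-\Theta_I(a+2i\delta)\bigr)da .
\end{equation}
For the second bound, take $h=g'$ and $\delta=1$. Integrate by parts in \eqref{smooth}, and use \eqref{grad} and \eqref{dini}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first deduce the results from the following proposition, and then prove it in two steps.

\begin{proposition}\label{theta}
Under \eqref{condH}, the elements $\Theta_I(x)$, $x\in\HH$, converge in the sense of states to a centered Gaussian family with covariance $C_{IJ}(x,x')$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By the proposition and \eqref{grad}, $\|\Theta_I(x)\|_p$ is bounded uniformly in $L$ on compact subsets of $\HH$. By \eqref{smooth}, dominated convergence and Lemma \ref{poisson}, the elements $\cH_I(h_\delta)$ converge to a Gaussian family with covariance $\iint h_\delta\tilde h_\delta C_{IJ}$. Lemmas \ref{rough} and \ref{approx} allow us to send $\delta\to0$.

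If $h$ is bounded, then $h_\delta\to h$ almost everywhere and $|h_\delta(a)|\le C/(1+a^2)$ for $\delta\le1$. So the limit of the integrals is the absolutely convergent integral \eqref{covmain}. Polynomials are included in Section \ref{sec:bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sobolev}]
Applying Proposition \ref{theta} along arbitrary convergent sequences $\eta_L$, we see that the bounds on $\|\Theta_I(x)\|_p$ are locally uniform in $\eta$. Hence pairings with smooth compactly supported functions of $(a,\eta)$ converge in moments, by Theorem \ref{main}, \eqref{gff} and dominated convergence.

For tightness, take $f,\psi\in C_0^\infty(\R)$ with $\int\psi=1$, and put $\psi_y=y^{-1}\psi(\cdot/y)$. By Lemma \ref{rough}, \eqref{dini} and \eqref{smooth},
\[
\|\cH_I(f\psi_y(a-\cdot))\|_2\le C\log(2/y),\qquad 0<y\le1,
\]
and the left side vanishes for large $|a|$. We also have $\|v\|^2_{H^{-\varepsilon}}\le C\int_0^1y^{2\varepsilon-1}\|v*\psi_y\|^2_{L^2}dy$. So $\E\|f\cdot(H_I-\E H_I)\|^2_{H^{-\varepsilon}(\R)}$ is bounded, locally uniformly in $\eta$, for every $\varepsilon>0$. Integrating in $\eta$ bounds the local $H^{-\varepsilon}$ norms in two variables. Rellich's theorem gives tightness.
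\end{proof}

\subsection{Bounded parameters}\label{sec:bounded}

Assume that the $\alpha_i^\pm$ are uniformly bounded. Then the measures $\nu_{\phi_L}$ have a common compact support, and $\cR_L\to\cR$ uniformly near $\zeta=\infty$. So \eqref{condA} holds with $D=0$ and $R(z)=\cR(1/z)$. Also $Q(z,w)=K(1/z,1/w)$, and $1/z_\eta(x)=\zeta_\eta(x)$ for large $x$.

Put $b_{kl}=\E\,\xi_{k,I}\xi_{l,J}/(kl)$. For large $x,x'\in\HH$, formulas \eqref{covpoly} and \eqref{C} give
\[
C_{IJ}(x,x')=\frac1\pi\sum_{k,l\ge1}b_{kl}\,\Im x^{-k}\,\Im x'^{-l}.
\]
The set $\{\hat\eta=\eta\}$ is bounded, so $C_{IJ}$ has compact support on $\R^2$. Insert $P^x(a)=-\frac1\pi\sum_ka^{k-1}\Im x^{-k}$ into Lemma \ref{poisson} and compare coefficients. We find $\iint a^{k-1}a'^{l-1}C_{IJ}=\pi b_{kl}$. Thus Theorem \ref{poly} gives Theorem \ref{main} for polynomial test functions.

Next we bound the extreme points. Let $n=|I|$, and let $T_{q,i}$ multiply the eigenvalue $u_i$ by $q$. The operator $\Delta^{-1}\sum_iT_{q,i}\Delta$ has eigenvalue $\sum_iq^{\lambda_i+n-i}$ on $\chi^\lambda$. Applying it to $\prod_i\phi_L(u_i)$, summing residues as in \cite{BC}, and setting all $u_i=1$, we get
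\[
\E\sum_iq^{\lambda_i+n-i}=\frac1{2\pi i}\oint_{|v-1|=\varepsilon}\frac{\phi_L(qv)}{\phi_L(v)}\Bigl(\frac{qv-1}{v-1}\Bigr)^n\frac{dv}{(q-1)v}.
\]
Here $\varepsilon$ is small and fixed, and $0<|q-1|\le\varepsilon$. Since $\log\phi_L=O(L)$ near $1$, the right side is at most $e^{CL}$. Using one value $q>1$ and one value $q<1$, we obtain, with a larger $C$,
\begin{equation}\label{tail}
\operatorname{Prob}\bigl(\max_i|\ell_i(\lambda^I)|>s\bigr)\le e^{CL-s/C}\qquad(s>0).
\end{equation}

Fix $B>C^2$ so that the kernels $C_{IJ}$ under consideration are supported in $[-B,B]^2$. Let $f$ be a polynomial within $\varepsilon'$ of $P^x$ in $C^1[-B-1,B+1]$. Let $g(a)$ be $\int_0^a(P^x-f)$ multiplied by a fixed smooth cutoff that equals $1$ on $[-B,B]$ and is supported in $[-B-1,B+1]$. By Lemma \ref{rough}, $\|\cH_I(g')\|_p=O(\varepsilon')$ uniformly in $L$. By \eqref{tail}, $\|\cH_I(P^x-f-g')\|_p\to0$.

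Lemmas \ref{approx} and \ref{poisson} now prove Proposition \ref{theta} for bounded parameters, jointly with the polynomial observables.

\subsection{Removal of large parameters}

We show that a small proportion of $\alpha$-parameters has a small effect on the fluctuations, however large those parameters are. The argument splits each step of a Markov chain into a drift and a noise, in the spirit of \cite{GH}. In this subsection $\Pi_\lambda(z)=\prod_i(z-\ell_i(\lambda))$.

\begin{lemma}\label{step}
Let $\phi(u)=(1-\alpha(u-1))^{-1}$, and let $\lambda$ have law $\mathsf P_\phi(\mu,\cdot)$. For $z\in\HH$ put
\[
v=\frac{\Pi_\mu(z+1)}{\Pi_\mu(z)},\qquad W=\frac{\Pi_\lambda(z)}{(1+\alpha-\alpha v)\Pi_\mu(z)} .
\]
Then $\E W=1$ and $\displaystyle\E|W-1|^2=\frac{\alpha(1+\alpha)|\Im v|}{|1+\alpha-\alpha v|^2\Im z}$.
\end{lemma}

\begin{proof}
The number $-\arg v\in(0,\pi)$ is the angle subtended at $z$ by the union of the intervals $[\ell_i(\mu)-1,\ell_i(\mu)]$. So $\Im v<0$.

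Define an operator on polynomials by $Af(x)=\sum_k\varphi(k)f(x+k)$. Its inverse is $A^{-1}f(x)=(1+\alpha)f(x)-\alpha f(x+1)$. By \eqref{kernel}, for a symmetric polynomial $F$ the mean $\E F(\ell(\lambda))$ is the value of $\Delta^{-1}A^{\otimes n}(F\Delta)$ at $\ell(\mu)$.

Since $A$ is unitriangular, applying it in all variables preserves a Vandermonde determinant of any size. Using the determinants in the variables $(\ell,z)$ and $(\ell,z,z')$, we get
\begin{gather*}
\E\Pi_\lambda(z)=A^{-1}\Pi_\mu(z),\\
(z-z')\,\E\Pi_\lambda(z)\Pi_\lambda(z')=A_z^{-1}A_{z'}^{-1}\bigl[(z-z')\Pi_\mu(z)\Pi_\mu(z')\bigr].
\end{gather*}
The first identity says that $\E W=1$. The second, at $z'=\bar z$, says that
\[
\E|W|^2=\frac1{\Im z}\Im\Bigl(z-\frac{\alpha v}{1+\alpha-\alpha v}\Bigr),
\]
which is the claimed formula.
\end{proof}

\begin{lemma}\label{stable}
Let $n/L\to\eta>0$, and let $\lambda^{(0)}$ be a signature of length $n$ whose law comes from an extreme character and satisfies \eqref{tail}. Let $\lambda^{(0)},\dots,\lambda^{(k)}$, $k\le n/2$, be a Markov chain. Suppose each step is $\mathsf P_\phi$ for some $\phi(u)=(1-\alpha(u^{\pm1}-1))^{-1}$ with $\alpha\ge1$. Denote by $\Theta^{(j)}(x)$ the observable $\Theta(x)$ of $\lambda^{(j)}$. Then for $p\ge2$ and $0\le j\le k$,
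\[
\|\Theta^{(k)}(x)-\Theta^{(j)}(x)\|_p\le C\Bigl(\frac{k-j}L\Bigr)^{1/p}+o(1),
\]
where $C$ depends only on $x$, $p$, $\eta$ and the constant in \eqref{tail}.
\end{lemma}

\begin{proof}
We describe the estimates for a step $\mu\to\lambda$ with the sign $+$. The other sign follows by the reflection $\ell\mapsto-\ell$, $x\mapsto-\bar x$. Put $z=Lx$.

Let $\mathcal E$ be the event that all points $\ell_i(\lambda^{(0)})$ lie in $[-BL,BL]$. For large $B$ its complement has exponentially small probability. All quantities that we estimate are $O(L)$, so the complement contributes $o(1)$.

By Pieri's rule, $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_n\ge\mu_n$. So one step changes the number of points in an interval by at most one. On $\mathcal E$, every $\lambda^{(i)}$ therefore has at least $n/2$ points in $[-BL,BL]$.

With $v$ as in Lemma \ref{step}, we have
\[
\log v=\int_0^{1/L}S(x+s)\,ds,
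\]
where $S$ is built from the points $\ell_i(\mu)/L$. Hence $|\log v|\le C$. The law of $\mu$ comes from an extreme character, so Theorem \ref{conc} gives
\begin{equation}\label{vconc}
\|\log v-\E\log v\|_p\le C/L .
\end{equation}
The angle $-\Im\log v$ is subtended by a set of total length $n$. On $\mathcal E$, a part of this set of length at least $n/2$ lies within distance $O(L)$ of $z$. So on $\mathcal E$ the point $\log v$ lies in a fixed compact rectangle $\mathcal Q\subset\{-\pi<\Im<0\}$.

By interlacing, the increment of $\sum_i\arg(z-\ell_i)$ in this step lies in $[0,\pi)$. Also $\arg(1+\alpha-\alpha v)\in(0,\pi)$. Therefore the increment equals
\[
\arg(1+\alpha-\alpha v)+\Arg W,
\]
with the principal value of the argument of $W$. We treat the two summands separately, and put $\delta=(k-j)/L$.

The first summand is a Lipschitz function of $\log v\in\mathcal Q$, uniformly in $\alpha$, because $|\alpha v/(1+\alpha-\alpha v)|\le|v|/|\Im v|$. Compare it with its value at the point of $\mathcal Q$ nearest to $\E\log v$. By \eqref{vconc}, on $\mathcal E$ it is within $C/L$ of a constant in $L^p$. The sum over the $k-j$ steps is thus within $C\delta$ of a constant.

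For the second summand, Lemma \ref{step} and $\alpha\ge1$ give, on $\mathcal E$,
\[
\E\bigl[|W-1|^2\,\big|\,\mu\bigr]\le\frac2{|\Im v|\Im z}\le\frac CL .
\]
We have $|\Arg W|\le\pi\min(1,|W-1|)$ and $|\Arg W-\Im(W-1)|\le C|W-1|^2$. Since $\E[W\mid\mu]=1$, the conditional mean of $\Arg W$ and its conditional absolute moments of orders $2$ and $p$ are $O(1/L)$ on $\mathcal E$. The event $\mathcal E$ is determined at time $0$, so we may apply the Burkholder--Rosenthal inequality \cite{Bur} for martingale differences,
\[
\E\Bigl|\sum d_i\Bigr|^p\le C_p\,\E\Bigl(\sum\E[d_i^2\mid\mathcal F_{i-1}]\Bigr)^{p/2}+C_p\sum\E|d_i|^p .
\]
It bounds the $L^p$ norm of $\mathbf 1_{\mathcal E}\sum\Arg W$ by $C(\delta+\delta^{1/2}+\delta^{1/p})\le C'\delta^{1/p}$. Centering at most doubles the resulting bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Let $T>2$ be such that $\nu(\{-T,T\})=0$. Obtain $\phi_L^T$ from $\phi_L$ by removing the factors with $\alpha_i^+>T$ or $\alpha_i^->T-1$. These factors correspond to the atoms of $\nu_{\phi_L}$ in $\{|t|>T\}$. Each has mass at least $2/5$ for the measure $\nu_{\phi_L}(dt)/(1+t^2)$. By \eqref{weak}, their number $k_L(T)$ satisfies
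\begin{equation}\label{few}
\lim_{T\to\infty}\limsup_{L\to\infty}k_L(T)/L=0 .
\end{equation}

A removed factor contributes $\alpha(\zeta+1)/(\zeta-\alpha)$ or $-\alpha\zeta/(\zeta+1+\alpha)$ to $L\cR_L(\zeta)$. These are continuous in $\alpha$ and bounded, locally uniformly in $\zeta\in\HH$. So by \eqref{weak} the sequence $\phi_L^T$ satisfies \eqref{condH} with some limit $\cR^T$, and $\cR^T\to\cR$ locally uniformly as $T\to\infty$. By Hurwitz's theorem and Lemma \ref{homeo}, $\zeta^T_\eta(x)\to\zeta_\eta(x)$ for $x\in\HH$. Since $-K$ is the divided difference of $\cR$, it follows that $C^T_{IJ}(x,x')\to C_{IJ}(x,x')$ for $x,x'\in\HH$.

Factor the character as $\chi_L=\chi_L^T\chi_L'$. Realize its state on the spaces $V_\mu\otimes V_{\mu'}$, with the product of the two measures as weights. Let $\Theta_I(x)$ refer to the diagonal action of $U(I)$, and let $\Theta^T_I(x)$ refer to its action on the first factor. The mixed moments of these two families are those for $\chi_L$ and for $\chi_L^T$, respectively. By Section \ref{sec:bounded}, the second family converges to a Gaussian family with covariance $C^T_{IJ}$.

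For one and the same $I$, the operators $\Theta_I(x)$ and $\Theta_I^T(x)$ commute, because the $U(I)$-isotypic projections of the first factor commute with the diagonal action. The two signatures have a joint law, in which the second is obtained from the first by the kernel $\mathsf P_{\phi_L/\phi_L^T}$.

Fix $T_0$ such that $k_L(T_0)\le|I|/2$ for large $L$. Start from the signature of $\phi_L^{T_0}$, which satisfies \eqref{tail}. Restore the removed factors one at a time, beginning with those present in $\phi_L^T$. For $T>T_0$, Lemma \ref{stable} gives
\[
\limsup_{L\to\infty}\|\Theta_I(x)-\Theta_I^T(x)\|_p\le C\limsup_{L\to\infty}\bigl(k_L(T)/L\bigr)^{1/p},
\]
with $C$ independent of $T$. By \eqref{few} and Lemma \ref{approx}, the proposition follows.
\end{proof}

\begin{thebibliography}{CMSS}

\bibitem[ASW]{ASW} G.~Akemann, E.~Strahov, T.~R.~W\"urfel, Averages of products and ratios of characteristic polynomials in polynomial ensembles, arXiv:2003.08128.

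\bibitem[Bia]{Bia} P.~Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997).

\bibitem[Bor]{Bor} A.~Borodin, CLT for spectra of submatrices of Wigner random matrices, Mosc. Math. J. 14 (2014).

\bibitem[BB]{BB} A.~Borodin, A.~Bufetov, Plancherel representations of $U(\infty)$ and correlated Gaussian Free Fields, Duke Math. J. 163 (2014), arXiv:1301.0511.

\bibitem[BBO]{BBO} A.~Borodin, A.~Bufetov, G.~Olshanski, Limit shapes for growing extreme characters of $U(\infty)$, Ann. Appl. Probab. 25 (2015), arXiv:1311.5697.

\bibitem[BC]{BC} A.~Borodin, I.~Corwin, Macdonald processes, Probab. Theory Related Fields 158 (2014).

\bibitem[BF]{BF} A.~Borodin, P.~L.~Ferrari, Anisotropic growth of random surfaces in $2+1$ dimensions, Comm. Math. Phys. 325 (2014).

\bibitem[BOS]{BOS} A.~Borodin, G.~Olshanski, E.~Strahov, Giambelli compatible point processes, Adv. in Appl. Math. 37 (2006).

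\bibitem[BG1]{BG1} A.~Bufetov, V.~Gorin, Fluctuations of particle systems determined by Schur generating functions, Adv. Math. 338 (2018), arXiv:1604.01110.

\bibitem[BG2]{BG2} A.~Bufetov, V.~Gorin, Fourier transform on high-dimensional unitary groups with applications to random tilings, Duke Math. J. 168 (2019), arXiv:1712.09925.

\bibitem[Bur]{Bur} D.~L.~Burkholder, Distribution function inequalities for martingales, Ann. Probab. 1 (1973).

\bibitem[CMSS]{CMSS} B.~Collins, J.~A.~Mingo, P.~\'Sniady, R.~Speicher, Second order freeness and fluctuations of random matrices III, Doc. Math. 12 (2007).

\bibitem[CNS]{CNS} B.~Collins, J.~Novak, P.~\'Sniady, Semiclassical asymptotics of $\mathrm{GL}_N(\mathbb C)$ tensor products and quantum random matrices, arXiv:1611.01892.

\bibitem[DP]{DP} I.~Dumitriu, E.~Paquette, Spectra of overlapping Wishart matrices and the Gaussian free field, arXiv:1410.7268.

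\bibitem[GH]{GH} V.~Gorin, J.~Huang, Dynamical loop equation, Ann. Probab. 52 (2024).

\bibitem[IO]{IO} V.~Ivanov, G.~Olshanski, Kerov's central limit theorem for the Plancherel measure on Young diagrams, in: Symmetric Functions 2001, Kluwer, 2002.

\bibitem[KO]{KO} S.~Kerov, G.~Olshanski, Polynomial functions on the set of Young diagrams, C. R. Acad. Sci. Paris S\'er. I 319 (1994).

\bibitem[Kua]{Kuan} J.~Kuan, Three-dimensional Gaussian fluctuations of non-commutative random surfaces along time-like paths, arXiv:1401.5834.

\bibitem[MN]{MN} J.~A.~Mingo, A.~Nica, Annular noncrossing permutations and partitions, and second-order asymptotics for random matrices, Int. Math. Res. Not. (2004).

\bibitem[Zho]{Zhou} Z.~Zhou, Three-dimensional Gaussian fluctuations of non-commutative random surface growth with a reflecting wall, arXiv:2203.15920.

\end{thebibliography}
\end{document}
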